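\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ttop}{^{\top}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\e}{\epsilon}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{\mathcal{O}_{\P}}

\title{\bf A Short Proof of Validity for a Test of\\ Elliptical Models in High Dimensions}
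\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Lopes introduced a goodness-of-fit test for high-dimensional elliptical models that compares two estimates of kurtosis. They proved that it has the correct asymptotic level for every sequence of covariance matrices. Their argument enumerates pair partitions and distinguishes two regimes of the stable rank. We give a short, self-contained proof that needs neither step. To first order, both estimates are averages of the fourth Hermite polynomial over a set of directions, and a single $L^2$ estimate replaces any such average by its Gaussian counterpart. The limit theorem then concerns a sum of i.i.d.~Gaussian polynomials whose variance is exactly the required one. The proof also works under weaker hypotheses: one fourth-moment condition on the squared radius suffices, and the dimension may diverge more slowly than the sample size.
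\end{abstract}

\noindent{\it Keywords: elliptical models, goodness-of-fit, high-dimensional statistics, Hermite polynomials}

\section{Introduction}

An elliptical model generates a centered observation in $\R^p$ as $\xi\Sigma^{1/2}\bu$, where the direction $\bu$ is uniform on the unit sphere and the radius $\xi\geq0$ is independent of it \citep{cambanis}. These models keep much of the structure of the normal family while leaving the radial distribution free. Classical procedures for checking them, several of which are reviewed by \citet{babic}, were designed for a fixed dimension.

\citet{WL} proposed a test that remains valid when $p$ is proportional to the sample size $n$, with no restriction on $\Sigma$. It rests on the fact that the common kurtosis of the coordinates can be estimated in two ways. One estimate, $\tilde\kappa$, averages the marginal sample kurtoses. The other, $\check\kappa$, uses only the norms and inner products of the observations. Estimates of these two kinds have also been analyzed by \citet{KBF} and by \citet{ZXW}, respectively; the latter authors assume $\tr(\Sigma^4)/\tr(\Sigma^2)^2\to0$. Other tests of ellipticity in growing dimension are due to \citet{TL}, \citet{WYDG} and \citet{ZF}, and \citet{LWL} develop a related test for independent component models. These papers concern different statistics, and we know of no proof of the theorem of Wang and Lopes other than their own.

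That proof, which we cite in its arXiv version, has three long parts. For $\tilde\kappa$, a Lyapunov condition is verified by expanding moments of degree up to sixteen with Isserlis' theorem, sorting the pair partitions into twenty classes, and tracking cancellations among them. For $\check\kappa$, the variance of a U-statistic is computed in two cases, according to how $\tr(\Sigma)^2/\tr(\Sigma^2)$ compares with $\sqrt p$. A further series of moment calculations shows that the variance estimate is consistent.

The purpose of this paper is to prove the same theorem without these calculations. The main observation is that the leading terms of both $\tilde\kappa/3-1$ and $\check\kappa/3-1$ are sample means of a function of the form
\begin{equation}\label{eq:psi}
\psi(\y)=\frac13\int H_4(\bv\ttop\y)\,\mu(d\bv),\qquad H_4(t)=t^4-6t^2+3,
\end{equation}
evaluated at $\y=\xi\bu$, where $\mu$ is a probability measure on the unit sphere. Only the measure differs between the two estimates. We can write $\y=\sqrt s\,\z$ with $\z$ standard normal and $s$ close to 1, and the expansion of $\psi(\sqrt s\,\z)$ in $s-1$ has only three terms. It shows that $\psi(\y)-\psi(\z)$ is negligible in $L^2$. The Lyapunov condition is therefore needed only for Gaussian polynomials of degree four, for which it always holds. Consistency of the variance estimate comes down to the triangle inequality for matrix norms.

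Several ingredients are borrowed. From \citet{WL} we keep the division into a limit theorem and a consistency statement, the expansion of each marginal kurtosis, and the use of the H\'ajek projection \citep{hoeffding} for $\check\kappa$. They also write $\bu=\z/\|\z\|_2$, in order to evaluate moments; here that representation serves as a coupling. Hermite expansions are a standard tool for limit theorems under Gaussian dependence \citep{BM} and for kurtosis tests \citep{BoMe}. We also use the inequality of \citet{gebelein} and the equivalence of moments of Gaussian polynomials, which is usually derived from hypercontractivity \citep[Theorem 5.10]{janson}. Both are classical, and Appendix~\ref{app:background} includes their short proofs. No result of \citet{WL} is used.

\medskip
\noindent\textbf{Notation and conventions.}
We write $\|A\|_q$ for the entrywise $\ell_q$ norm of a vector or matrix, and $\|X\|_{L^q}=(\E|X|^q)^{1/q}$ for a random variable. The relation $a_n\lesssim b_n$ means that $a_n\leq Cb_n$ for all large $n$, with $C$ independent of $n$. Such bounds, as well as $o(\cdot)$ bounds, are uniform over coordinate indices, over the measure $\mu$, and over polynomials of a given degree. The symbols $\oP$, $\OP$ and $\Rightarrow$ have their usual meanings. If a denominator vanishes or the variance estimate is not positive, the test statistic may be defined arbitrarily; the proofs show that this happens with probability tending to zero.

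\section{Method}\label{sec:method}

This section recalls the procedure of \citet{WL}. Let $n=2m$, and let $\x_1,\dots,\x_n\in\R^p$ be centered i.i.d.~observations with covariance matrix $\Sigma$ and correlation matrix $R$. The first half of the sample gives
\[
\tilde\kappa=\frac1p\sum_{j=1}^p\tilde\kappa_j,\qquad
\tilde\kappa_j=\frac{\frac1m\sum_{i\leq m}x_{ij}^4}{\big(\frac1m\sum_{i\leq m}x_{ij}^2\big)^2}.
\]
For the second half, put $\check\Sigma=\frac1m\sum_{i>m}\x_i\x_i\ttop$ and $\check\nu_k=\tr(\check\Sigma^k)$, and define
\[
\check\varsigma^2=\frac1{m-1}\sum_{i>m}\big(\|\x_i\|_2^2-\check\nu_1\big)^2,\qquad
\check F=\check\nu_2-\frac{\check\nu_1^2}{m},\qquad
\check\kappa=\frac{3(\check\varsigma^2+\check\nu_1^2)}{\check\nu_1^2+2\check F}.
\]
The two estimates are compared through
\[
T_n=\sqrt{pm}\,\Big(\frac{\tilde\kappa-\check\kappa}{3}+\frac2m\Big).
\]
At nominal level $\alpha$, the test rejects on the event $\mathsf R_n(\alpha)=\{|T_n|>\hat\sigma_n\Phi^{-1}(1-\alpha/2)\}$, where $\Phi$ is the $N(0,1)$ distribution function and $\hat\sigma_n$ is defined next.

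\subsection{Estimating the variance of $T_n$}

With $\nu_k=\tr(\Sigma^k)$, the quantity to be estimated is $\sigma_n^2=\sigma_{n,1}^2+\sigma_{n,2}^2$, where
\[
\sigma_{n,1}^2=\frac{8\|R\|_4^4}{3p},\qquad
\sigma_{n,2}^2=\frac{8p(2\nu_4+\nu_2^2)}{(\nu_1^2+2\nu_2)^2}.
\]
Let $\hat\Sigma=\frac1n\sum_{i=1}^n\x_i\x_i\ttop$ have correlation matrix $\hat R$, and put $\hat\nu_k=\tr(\hat\Sigma^k)$ and $\hat F=\hat\nu_2-\hat\nu_1^2/n$. The estimate is $\hat\sigma_n^2=\hat\sigma_{n,1}^2+\hat\sigma_{n,2}^2$, where
\[
\hat\sigma_{n,1}^2=\frac8{3p}\Big((1-\hat\beta)\|\hat R\|_4^4+3\llbracket1-\hat\beta+\hat\gamma\rrbracket_{t_p}\|\hat R\|_2^2\Big),\qquad
\hat\sigma_{n,2}^2=\frac{8p(2\hat\nu_4+\hat F^2)}{(\hat\nu_1^2+2\hat F)^2}.
\]
Here $\llbracket x\rrbracket_t=\operatorname{sgn}(x)\min\{|x|,t\}$, $t_p=p^{-3/4}\log p$, and
\begin{equation}\label{eq:beta}
\hat\beta=1-\frac{\frac1n\sum_{i=1}^n\|\x_i\|_2^8}{g_4(\hat\Sigma)-\frac{12}n\big(\hat\nu_1^4+2\hat\nu_1^2\hat\nu_2-\frac1n\hat\nu_1^4\big)}.
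\end{equation}
For a symmetric matrix $M$ and a standard normal vector $\z$, the function $g_4(M)=\E((\z\ttop M\z)^4)$ is given by \citep{magnus}
\begin{equation}\label{eq:g4}
g_4(M)=48\tr(M^4)+32\tr(M^3)\tr(M)+12\tr(M^2)^2+12\tr(M^2)\tr(M)^2+\tr(M)^4.
\end{equation}
The statistic $\hat\gamma$ is a finite-sample correction. We omit its formula because the proof applies to any real random variable $\hat\gamma$.

\section{Theory}

The dimension, the matrix $\Sigma$ and the distribution of the radius may all depend on $n$.

\begin{assumption}\label{A}
As $n\to\infty$, we have $p\to\infty$ and $p\lesssim n$. The observations are $\x_i=\xi_i\Sigma^{1/2}\bu_i$, where $\Sigma$ is a non-random positive semidefinite matrix with positive diagonal entries. The pairs $(\xi_i,\bu_i)$ are i.i.d., the vector $\bu_1$ is uniform on the unit sphere of $\R^p$, and $\xi_1\geq0$ is independent of $\bu_1$ with
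\begin{equation}\label{eq:moment}
\E(\xi_1^2)=p\qquad\text{and}\qquad\bigg\|\frac{\xi_1^2-p}{\sqrt p}\bigg\|_{L^4}=o(p^{1/4}).
\end{equation}
\end{assumption}

\noindent\textbf{Remarks.}
Assumption 1 of \citet{WL} implies this one. In addition to the above, it requires that $p\asymp n$, that \eqref{eq:moment} hold with $L^8$ in place of $L^4$, and that $\var(\xi_1^2)/p$ have a finite limit. The $L^4$ condition appears earlier in \citet{WYDG}, who use it for a different statistic, together with convergence of $\var(\xi_1^2)/p$ and a bound on $\E(\xi_1^{16})$.

\medskip
\noindent\textbf{Examples.}
All the radial distributions allowed by Wang and Lopes are covered. For a new case, consider the multivariate $t$ distribution with $d$ degrees of freedom, for which $\xi_1^2=(d-2)\chi_p^2/\chi_d^2$ with independent chi-squared variables. As $p,d\to\infty$, we have $\|\xi_1^2/p-1\|_{L^4}\lesssim p^{-1/2}+d^{-1/2}$, so \eqref{eq:moment} holds when $d/\sqrt p\to\infty$. Convergence of $\var(\xi_1^2)/p$ would require $d\gtrsim p$.

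\medskip
The next statement contains Theorem 1 of \citet{WL}.

\begin{theorem}\label{thm}
Under Assumption~\ref{A}, we have $T_n/\hat\sigma_n\Rightarrow N(0,1)$ as $n\to\infty$. Consequently, $\P(\mathsf R_n(\alpha))\to\alpha$ for each fixed $\alpha\in(0,1)$.
\end{theorem}

\noindent\textbf{Remarks.}
Proposition~\ref{prop:T} shows that $T_n/\sigma_n\Rightarrow N(0,1)$, and Proposition~\ref{prop:sigma} shows that $\hat\sigma_n^2/\sigma_n^2\to1$ in probability. Theorem~\ref{thm} follows from these two facts by Slutsky's lemma.

All errors are measured against the single scale $\omega=\sigma_n/\sqrt p$, so we never need to know which of $\sigma_{n,1}$ and $\sigma_{n,2}$ is larger. The representation \eqref{eq:psi} also explains the formulas for these two parameters. For a standard normal $\z$, the variance of $\psi(\z)$ is $\frac83\iint(\bv\ttop\bv')^4\mu(d\bv)\mu(d\bv')$, and the two choices of $\mu$ give exactly $\sigma_{n,1}^2/p$ and $\sigma_{n,2}^2/p$.

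\begin{thebibliography}{99}

\bibitem[Babi\'c et~al.(2021)]{babic}
Babi\'c, S., Ley, C., and Palangeti\'c, M. (2021). Elliptical symmetry tests in R. \emph{The R Journal}, article RJ-2021-078.

\bibitem[Bontemps and Meddahi(2005)]{BoMe}
Bontemps, C. and Meddahi, N. (2005). Testing normality: a GMM approach. \emph{Journal of Econometrics}, 124:149--186.

\bibitem[Breuer and Major(1983)]{BM}
Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{Journal of Multivariate Analysis}, 13:425--441.

\bibitem[Cambanis et~al.(1981)]{cambanis}
Cambanis, S., Huang, S., and Simons, G. (1981). On the theory of elliptically contoured distributions. \emph{Journal of Multivariate Analysis}, 11:368--385.

\bibitem[Gebelein(1941)]{gebelein}
Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Zeitschrift f\"ur Angewandte Mathematik und Mechanik}, 21:364--379.

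\bibitem[Hoeffding(1948)]{hoeffding}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics}, 19:293--325.

\bibitem[Janson(1997)]{janson}
Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem[Ke et~al.(2018)]{KBF}
Ke, Z.~T., Bose, K., and Fan, J. (2018). Higher moment estimation for elliptically-distributed data: Is it necessary to use a sledgehammer to crack an egg? arXiv:1812.05697.

\bibitem[Liu et~al.(2026)]{LWL}
Liu, M., Wang, S., and Lopes, M.~E. (2026). A goodness-of-fit test for independent component models in high dimensions. arXiv:2605.20099.

\bibitem[Magnus(1978)]{magnus}
Magnus, J.~R. (1978). The moments of products of quadratic forms in normal variables. \emph{Statistica Neerlandica}, 32:201--210.

\bibitem[Tang and Li(2024)]{TL}
Tang, Y. and Li, B. (2024). A nonparametric test for elliptical distribution based on kernel embedding of probabilities. \emph{Annals of Statistics}, 52:2349--2374.

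\bibitem[Wang and Lopes(2024)]{WL}
Wang, S. and Lopes, M.~E. (2024). Testing elliptical models in high dimensions. arXiv:2408.05514. Published in \emph{Journal of the American Statistical Association}, doi:10.1080/01621459.2025.2518617.

\bibitem[Wu et~al.(2026)]{WYDG}
Wu, W., Yang, B., Deng, M., and Guo, X. (2026). A new test for high-dimensional elliptical distributions. arXiv:2607.11304.

\bibitem[Zhang and Feng(2026)]{ZF}
Zhang, H. and Feng, L. (2026). High-dimensional tests for elliptical models via radial--directional dependence. arXiv:2605.03592.

\bibitem[Zhou et~al.(2024)]{ZXW}
Zhou, B., Xu, P., and Wang, C. (2024). Statistical inference on kurtosis of elliptical distributions. arXiv:2408.12131.

\end{thebibliography}

\newpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\appendix

Appendix~\ref{app:prelim} sets up the Gaussian coupling. Appendices~\ref{app:T} and~\ref{app:sigma} prove the two propositions that make up Theorem~\ref{thm}, and Appendix~\ref{app:background} proves the two classical Gaussian lemmas used along the way. Assumption~\ref{A} is in force throughout.

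\section{Preliminaries}\label{app:prelim}

Multiplying the data by a positive constant does not change $T_n$, $\sigma_n$, $\hat R$, $\hat\beta$ or $\hat\sigma_{n,2}$, so we assume that $\nu_1=1$. Define
\[
D=1+2\nu_2\in[1,3],\qquad\omega=\frac{\sigma_n}{\sqrt p},\qquad\e=\Big\|\frac{\xi_1^2}p-1\Big\|_{L^4}+\frac1{\sqrt p}.
\]
Since $p\leq\|R\|_4^4\leq p^2$ and $\nu_4\leq\nu_2^2\leq1$, we have $p^{-1/2}+\nu_2\lesssim\omega\lesssim1$. Also, $\e=o(p^{-1/4})$ by \eqref{eq:moment}. Hence
\begin{equation}\label{eq:scales}
m^{-1/2}\lesssim\omega\lesssim1,\qquad\nu_2\lesssim\omega,\qquad\e^2=o(\omega).
\end{equation}

We may take $\bu_i=\z_i/\|\z_i\|_2$, where the $\z_i$ are independent standard normal vectors in $\R^p$, independent of the radii. Put
\[
s_i=\xi_i^2/\|\z_i\|_2^2,\qquad\y_i=\xi_i\bu_i=\sqrt{s_i}\,\z_i,\qquad\bv_j=\Sigma^{1/2}\mathbf e_j/\Sigma_{jj}^{1/2},
\]
where $\mathbf e_j$ is the $j$th standard basis vector. Then $\x_i=\Sigma^{1/2}\y_i$ and $\bv_j\ttop\y_i=x_{ij}/\Sigma_{jj}^{1/2}$, and the $\bv_j$ are unit vectors with $\bv_j\ttop\bv_{j'}=R_{jj'}$. We drop the index $i$ when it is not needed.

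Both $\y$ and $\z$ are multiples of $\bu$ by an independent radius. So, for a homogeneous polynomial $f$,
\begin{equation}\label{eq:r}
\E f(\y)=\begin{cases}\E f(\z)&\text{if $f$ has degree 2,}\\ r\,\E f(\z)&\text{if $f$ has degree 4,}\end{cases}
\qquad\text{where}\quad r=\frac{\E(\xi^4)}{p(p+2)}=\frac{1+\var(\xi^2/p)}{1+2/p}.
\end{equation}
In particular, $|r-1|\leq2\e^2=o(\omega)$. We also use the identity $\E(\z\ttop A\z\cdot\z\ttop B\z)=\tr(A)\tr(B)+2\tr(AB)$ for symmetric $A$ and $B$, which gives
\begin{equation}\label{eq:quad}
\E\big((\z\ttop\Sigma\z)^2\big)=D,\qquad
\E\big((\z_1\ttop\Sigma\z_2)^4\big)=3\E\big((\z\ttop\Sigma^2\z)^2\big)=3(\nu_2^2+2\nu_4).
\end{equation}
Finally, $H_k$ denotes the $k$th monic Hermite polynomial, so that $H_2(t)=t^2-1$ and $H_4$ is as in \eqref{eq:psi}.

\begin{lemma}\label{lem:coupling}
Let $k$ and $q$ be positive integers with $kq\leq4$, and let $f$ be a polynomial on $\R^p$ of degree at most 8. Then
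\[
\|(s-1)^kf(\z)\|_{L^q}\lesssim\e^k\|f(\z)\|_{L^2}.
\]
If $f$ is homogeneous of degree $2k$, then also $\|f(\y)-f(\z)\|_{L^q}\lesssim\e\|f(\z)\|_{L^2}$.
\end{lemma}

\begin{proof}
With $\chi=\|\z\|_2^2/p$, we have
\[
|s-1|^k\lesssim|\xi^2/p-1|^k\chi^{-k}+|\chi-1|^k\chi^{-k}.
\]
For each fixed $l$ and all large $p$, the moment $\E(\chi^{-l})=p^l/((p-2)\cdots(p-2l))$ is bounded. Lemma~\ref{lem:hyper} gives $\|\chi-1\|_{L^l}\lesssim p^{-1/2}$ and $\|f(\z)\|_{L^l}\lesssim\|f(\z)\|_{L^2}$. The factor $|\xi^2/p-1|^k$ is independent of $\z$, and its $L^q$ norm is at most $\e^k$ because $kq\leq4$. The first claim now follows from H\"older's inequality. For the second, expand $f(\y)-f(\z)=(s^k-1)f(\z)$ in powers of $s-1$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:main}
For a probability measure $\mu$ on the unit sphere, define $\psi$ by \eqref{eq:psi}, and let $\theta^2=\frac83\iint(\bv\ttop\bv')^4\mu(d\bv)\mu(d\bv')$. Then
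\[
\E\psi(\z)=0,\qquad\var(\psi(\z))=\theta^2,\qquad\E\psi(\y)=r-1,\qquad
\|\psi(\y)-\psi(\z)\|_{L^2}\lesssim\e\sqrt\theta+\e^2.
\]
\end{lemma}

\begin{proof}
The first two formulas follow from Lemma~\ref{lem:hermite}(a), and the third follows from \eqref{eq:r}. Let $\phi(\z)=\int H_2(\bv\ttop\z)\mu(d\bv)$. By Lemma~\ref{lem:hermite}(a) and the Cauchy--Schwarz inequality,
\[
\|\phi(\z)\|_{L^2}^2=2\iint(\bv\ttop\bv')^2\mu(d\bv)\mu(d\bv')\lesssim\theta.
\]
Expanding $\frac13H_4(\sqrt s\,t)=\frac13s^2t^4-2st^2+1$ about $s=1$ and integrating over $\mu$ gives
\[
\psi(\y)-\psi(\z)=2(s-1)\big(\psi(\z)+\phi(\z)\big)+(s-1)^2\big(\psi(\z)+2\phi(\z)+1\big).
\]
Since $\theta^2\leq8/3$, the two polynomials in $\z$ on the right have $L^2$ norms of order at most $\sqrt\theta$ and $1$, respectively. Apply Lemma~\ref{lem:coupling} with $q=2$ and $k=1,2$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $S$ be the average of $\x_i\x_i\ttop$ over either half of the sample or over all of it, and let $S^*_{jj'}=S_{jj'}/(\Sigma_{jj}\Sigma_{j'j'})^{1/2}$. Then
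\begin{enumerate}
\item[\textup{(a)}] $\tr(S^k)^{1/k}=\nu_k^{1/k}+\OP(m^{-1/2})$ for $k=1,2,3,4$;
\item[\textup{(b)}] $\max_j|S^*_{jj}-1|=\oP(1)$ and $\|S^*-R\|_4=\OP(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $\E((\tr(S)-1)^2)$ and $\E\|S-\Sigma\|_2^2$ are at most $\E\|\x\|_2^4/m=rD/m$. This settles $k=1$. For $k\geq2$, the quantity $\tr(S^k)^{1/k}$ is the Schatten $k$-norm of $S$. That norm is dominated by the Frobenius norm, so $|\tr(S^k)^{1/k}-\nu_k^{1/k}|\leq\|S-\Sigma\|_2$.

(b) The entry $S^*_{jj'}$ is an average of at least $m$ independent copies of $(\bv_j\ttop\y)(\bv_{j'}\ttop\y)$. This variable has mean $R_{jj'}$, and it is bounded in $L^4$ by Lemma~\ref{lem:coupling} with $(k,q)=(1,4)$. Hence $\E((S^*_{jj'}-R_{jj'})^4)\lesssim m^{-2}$. Sum this over the $p$ diagonal entries, or over all $p^2$ entries, and use $p\lesssim m$.
\end{proof}

\section{Asymptotic normality of $T_n$}\label{app:T}

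We use Lemma~\ref{lem:main} with two measures $\mu_1$ and $\mu_2$, and write $\psi_1,\psi_2$ and $\theta_1,\theta_2$ for the corresponding quantities. The measure $\mu_1$ places mass $1/p$ at each $\bv_j$. To define $\mu_2$, let $\bzeta=\Sigma^{1/2}\z$ and put
\[
\int f\,d\mu_2=\frac1D\,\E\Big(\|\bzeta\|_2^4\,f\big(\bzeta/\|\bzeta\|_2\big)\Big).
\]
By \eqref{eq:quad}, this is a probability measure, and
\begin{equation}\label{eq:theta}
\theta_1^2=\frac{8\|R\|_4^4}{3p^2},\qquad
\theta_2^2=\frac{8\,\E((\z_1\ttop\Sigma\z_2)^4)}{3D^2}=\frac{8(\nu_2^2+2\nu_4)}{D^2},\qquad
\theta_1^2+\theta_2^2=\omega^2.
\end{equation}
Set $\bar\psi_1=\frac1m\sum_{i\leq m}\psi_1(\y_i)$ and $\bar\psi_2=\frac1m\sum_{i>m}\psi_2(\y_i)$.

\begin{proposition}\label{prop:T}
As $n\to\infty$, we have $T_n/\sigma_n\Rightarrow N(0,1)$.
\end{proposition}

\begin{proof}
Propositions~\ref{prop:tilde} and~\ref{prop:check} below give
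\[
\frac{T_n}{\sigma_n}=\frac1{\omega\sqrt m}\sum_{i=1}^mw_i+\oP(1),\qquad w_i=\psi_1(\y_i)-\psi_2(\y_{m+i}).
\]
Let $w_i^\circ=\psi_1(\z_i)-\psi_2(\z_{m+i})$. By Lemma~\ref{lem:main}, the i.i.d.~differences $w_i-w_i^\circ$ are centered, and their $L^2$ norm is $\mathcal O(\e\sqrt\omega+\e^2)=o(\omega)$. So we may replace $w_i$ by $w_i^\circ$ in the last display. The $w_i^\circ$ are i.i.d.~and centered, with variance $\omega^2$ by \eqref{eq:theta}. They are Gaussian polynomials of degree four, so $\E((w_1^\circ)^4)\lesssim\omega^4$ by Lemma~\ref{lem:hyper}. Lyapunov's central limit theorem completes the proof.
\end{proof}

\subsection{Linear approximation of $\tilde\kappa$}

\begin{proposition}\label{prop:tilde}
As $n\to\infty$, we have $\tilde\kappa/3-1+2/m=\bar\psi_1+\oP(\omega/\sqrt m)$.
\end{proposition}

\begin{proof}
Define
\[
a_j=\frac1{3m}\sum_{i\leq m}H_4(\bv_j\ttop\y_i),\qquad b_j=\frac1m\sum_{i\leq m}H_2(\bv_j\ttop\y_i),\qquad Q_j=b_j^2+2a_jb_j,
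\]
and let $a_j^\circ,b_j^\circ,Q_j^\circ$ be the same expressions with $\z_i$ in place of $\y_i$. We have $\frac1p\sum_ja_j=\bar\psi_1$, as well as the identity
\[
\frac{\tilde\kappa_j}3-1=\frac{a_j-b_j^2}{(1+b_j)^2}=a_j-Q_j+\eta_j,\qquad
\eta_j=\frac{(2b_j+b_j^2)Q_j-a_jb_j^2}{(1+b_j)^2}.
\]
It is therefore enough to show that the averages over $j$ of $\eta_j$, of $Q_j-Q_j^\circ$, and of $Q_j^\circ-2/m$ are each $\oP(\omega/\sqrt m)$.

Lemma~\ref{lem:hermite}(a) gives $\E((a_j^\circ)^2)=8/(3m)$, $\E((b_j^\circ)^2)=2/m$ and $\E(a_j^\circ b_j^\circ)=0$. The differences $a_j-a_j^\circ$ and $b_j-b_j^\circ$ are averages of $m$ i.i.d.~terms with means $r-1$ and $0$, respectively. These terms are $\mathcal O(\e)$ in $L^2$, by Lemma~\ref{lem:coupling} applied to $(\bv_j\ttop\y)^4$ and $(\bv_j\ttop\y)^2$. Thus \eqref{eq:scales} yields
\[
\|a_j-a_j^\circ\|_{L^2}=o(\omega),\quad\|b_j-b_j^\circ\|_{L^2}=o(m^{-1/2}),\quad
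\|a_j\|_{L^2}\lesssim\omega,\quad\|b_j\|_{L^2}\lesssim m^{-1/2}\lesssim\omega.
\]
By the Cauchy--Schwarz inequality,
\[
\E\big(b_j^2+|a_jb_j|\big)\lesssim\omega/\sqrt m\qquad\text{and}\qquad\E|Q_j-Q_j^\circ|=o(\omega/\sqrt m).
\]
The second bound handles $Q_j-Q_j^\circ$. The first handles $\eta_j$, because $|\eta_j|\lesssim|b_j|(b_j^2+|a_jb_j|)$ when $|b_j|\leq1/2$, and $\max_j|b_j|=\oP(1)$ by Lemma~\ref{lem:S}(b).

It remains to treat $Q_j^\circ$, which has mean $2/m$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:hyper} give $\E((Q_j^\circ)^2)\lesssim m^{-2}$. Moreover, $Q_j^\circ$ is a polynomial, the same for every $j$, in $\bv_j\ttop\z_1,\dots,\bv_j\ttop\z_m$. So Lemma~\ref{lem:hermite}(b) and Jensen's inequality give
\[
\var\Big(\frac1p\sum_{j=1}^pQ_j^\circ\Big)\lesssim\frac1{m^2p^2}\sum_{j,j'}|R_{jj'}|
\leq\frac1{m^2}\Big(\frac{\|R\|_4^4}{p^2}\Big)^{1/4}\lesssim\frac{\omega^{1/2}}{m^2}.
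\]
This is $o(\omega^2/m)$, since $m\omega^{3/2}\gtrsim m^{1/4}$.
\end{proof}

\subsection{Linear approximation of $\check\kappa$}

\begin{proposition}\label{prop:check}
As $n\to\infty$, we have $\check\kappa/3-1=\bar\psi_2+\oP(\omega/\sqrt m)$.
\end{proposition}

\begin{proof}
Put $\ell_i=\|\x_i\|_2^2-1$ and $h_i=2\x_i\ttop\Sigma\x_i-\nu_2$, and let a bar denote an average over $i>m$. We first evaluate $\psi_2$. With $\E_{\z}$ denoting expectation over an independent standard normal vector $\z$,
\begin{align*}
D\psi_2(\y_i)&=\E_{\z}\Big(\tfrac13(\z\ttop\x_i)^4-2(\z\ttop\Sigma\z)(\z\ttop\x_i)^2+(\z\ttop\Sigma\z)^2\Big)\\
&=\|\x_i\|_2^4-2\|\x_i\|_2^2-4\x_i\ttop\Sigma\x_i+D\ =\ \ell_i^2-2h_i.
\end{align*}

Next, we have $\E\ell_i=0$, $\E(\ell_i^2)=rD-1\lesssim\omega$ and $\E|h_i|\leq3\nu_2\lesssim\omega$. Since $\overline{\ell^2}$ and $m\bar\ell^{\,2}$ both have mean $\E(\ell_i^2)$,
\begin{equation}\label{eq:varsigma}
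\check\varsigma^2=\overline{\ell^2}+\frac{\overline{\ell^2}-m\bar\ell^{\,2}}{m-1}=\overline{\ell^2}+\OP(\omega/m).
\end{equation}
For $i<i'$, define $\Delta_{ii'}=(\x_i\ttop\x_{i'})^2-\frac12(h_i+h_{i'})$. This variable has conditional mean zero given $\x_i$, and also given $\x_{i'}$. Hence the $\Delta_{ii'}$ are orthogonal to one another and to every $h_i$. By \eqref{eq:r} and \eqref{eq:quad},
\[
\E(\Delta_{ii'}^2)\leq\E\big((\x_1\ttop\x_2)^4\big)=3r^2(\nu_2^2+2\nu_4)\lesssim\omega^2,
\]
and so $\sum_{m<i<i'}\Delta_{ii'}=\OP(m\omega)$. Separating the diagonal terms of $\check\nu_2=m^{-2}\sum_{i,i'>m}(\x_i\ttop\x_{i'})^2$ gives
\begin{equation}\label{eq:F}
\check F=\frac{m-1}m\,\bar h+\frac2{m^2}\sum_{m<i<i'}\Delta_{ii'}+\frac{m-1}{m^2}\,\check\varsigma^2=\bar h+\OP(\omega/m).
\end{equation}

We now use \eqref{eq:varsigma} and \eqref{eq:F} in the numerator, and Lemma~\ref{lem:S}(a) in the denominator, to obtain
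\[
\frac{\check\kappa}3-1=\frac{\check\varsigma^2-2\check F}{\check\nu_1^2+2\check F}
=\frac{D\bar\psi_2+\OP(\omega/m)}{D+\OP(m^{-1/2})}
=\bar\psi_2+\bar\psi_2\,\OP(m^{-1/2})+\OP(\omega/m).
\]
By Lemma~\ref{lem:main}, the variable $\bar\psi_2$ has mean $r-1=o(\omega)$ and variance $\mathcal O(\omega^2/m)$. Thus $\bar\psi_2=\oP(\omega)$, and the result follows.
\end{proof}

\section{Ratio consistency of $\hat\sigma_n^2$}\label{app:sigma}

\begin{proposition}\label{prop:sigma}
As $n\to\infty$, we have $\hat\sigma_n^2/\sigma_n^2=1+\oP(1)$.
\end{proposition}

\begin{proof}
We show that $\hat\sigma_{n,1}^2=(1+\oP(1))\sigma_{n,1}^2$ and $\hat\sigma_{n,2}^2=\sigma_{n,2}^2+\oP(\sigma_n^2)$, using Lemma~\ref{lem:S} with $S=\hat\Sigma$.

Since $\hat R_{jj'}=S^*_{jj'}/(S^*_{jj}S^*_{j'j'})^{1/2}$ and $\|R\|_4\geq p^{1/4}$, Lemma~\ref{lem:S}(b) gives
\[
\|\hat R\|_4=(1+\oP(1))\|S^*\|_4=(1+\oP(1))\|R\|_4.
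\]
Every correlation matrix satisfies $\|\hat R\|_2^2\leq p\|\hat R\|_4^2\leq\sqrt p\,\|\hat R\|_4^4$. As $t_p\sqrt p\to0$, the thresholded term in $\hat\sigma_{n,1}^2$ is negligible. The first claim will thus follow from $\hat\beta=\oP(1)$.

By Lemma~\ref{lem:S}(a) and \eqref{eq:g4}, the denominator in \eqref{eq:beta} is $g_4(\Sigma)+\oP(1)$, and $g_4(\Sigma)\geq1$. The numerator is $\frac1n\sum_if(\y_i)$ with $f(\y)=(\y\ttop\Sigma\y)^4$. Lemma~\ref{lem:hyper} gives $\|f(\z)\|_{L^2}\lesssim D^2\lesssim1$. So, by Lemma~\ref{lem:coupling} with $(k,q)=(4,1)$ and Chebyshev's inequality,
\[
\frac1n\sum_{i=1}^nf(\y_i)=\frac1n\sum_{i=1}^nf(\z_i)+\OP(\e)=g_4(\Sigma)+\oP(1).
\]
Hence $\hat\beta=\oP(1)$.

For the second claim, \eqref{eq:scales} gives $\nu_4^{1/4}\leq\nu_2^{1/2}\lesssim\sqrt\omega$ and $m^{-1/2}=o(\sqrt\omega)$. Lemma~\ref{lem:S}(a) then yields
\[
\hat\nu_1=1+\oP(1),\qquad\hat F=\nu_2+\oP(\omega),\qquad\hat\nu_4=\nu_4+\oP(\omega^2).
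\]
Therefore
\[
\hat\sigma_{n,2}^2=\frac{8p\big(2\nu_4+\nu_2^2+\oP(\omega^2)\big)}{D^2+\oP(1)}=\sigma_{n,2}^2+\oP(p\omega^2),
\]
and $p\omega^2=\sigma_n^2$.
\end{proof}

\section{Background results}\label{app:background}

The two lemmas below are classical, and their proofs are standard.

\begin{lemma}[Mehler's formula and Gebelein's inequality]\label{lem:hermite}
Let $(Z_1,Z_1'),\dots,(Z_N,Z_N')$ be independent pairs of jointly normal $N(0,1)$ variables with correlation $\rho$, and write $Z=(Z_1,\dots,Z_N)$ and $Z'=(Z_1',\dots,Z_N')$. Then
\begin{enumerate}
\item[\textup{(a)}] $\E\big(H_k(Z_1)H_l(Z_1')\big)=k!\,\rho^k\,1\{k=l\}$ for all $k,l\geq0$;
\item[\textup{(b)}] $|\cov(f(Z),f(Z'))|\leq|\rho|\var(f(Z))$ for every polynomial $f$ on $\R^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), recall that $e^{at-a^2/2}=\sum_kH_k(t)a^k/k!$, and compare coefficients in the identity $\E(e^{aZ_1-a^2/2}e^{bZ_1'-b^2/2})=e^{\rho ab}$. For (b), expand
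\begin{equation}\label{eq:expand}
f(Z)=\sum_{\bk}c_{\bk}\prod_{i=1}^N\frac{H_{k_i}(Z_i)}{\sqrt{k_i!}}
\end{equation}
over multi-indices $\bk$, and write $|\bk|=\sum_ik_i$. By (a), the covariance equals $\sum_{\bk\neq0}c_{\bk}^2\rho^{|\bk|}$, while the variance equals $\sum_{\bk\neq0}c_{\bk}^2$.
\end{proof}

\begin{lemma}[Equivalence of moments]\label{lem:hyper}
For each integer $d\geq0$ and each $q\geq2$, there is a constant $C(d,q)$ such that $\|f(Z)\|_{L^q}\leq C(d,q)\|f(Z)\|_{L^2}$ whenever $f$ is a polynomial of degree at most $d$ and $Z$ is a standard normal vector of any dimension.
\end{lemma}

\begin{proof}
We suppress the argument $Z$. From \eqref{eq:expand} and $H_k'=kH_{k-1}$, we get $\sum_i\|\partial_if\|_{L^2}^2=\sum_{\bk}|\bk|c_{\bk}^2$. Thus every polynomial $f$ satisfies
\[
\var(f)\leq\sum_i\|\partial_if\|_{L^2}^2\leq\deg(f)\,\|f\|_{L^2}^2.
\]
We prove by induction on $d$ that $\|f\|_{L^4}^2\leq K_d\|f\|_{L^2}^2$, starting from $K_0=1$. Apply the left inequality to $f^2$, then the Cauchy--Schwarz inequality, then the induction hypothesis to each $\partial_if$, and finally the right inequality to $f$. This gives
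\[
\|f\|_{L^4}^4-\|f\|_{L^2}^4\leq4\sum_i\|f\,\partial_if\|_{L^2}^2\leq4\|f\|_{L^4}^2\sum_i\|\partial_if\|_{L^4}^2\leq4dK_{d-1}\|f\|_{L^4}^2\|f\|_{L^2}^2.
\]
Since $\|f\|_{L^2}^4\leq\|f\|_{L^4}^2\|f\|_{L^2}^2$, we may take $K_d=1+4dK_{d-1}$. Applying this bound to $f^2,f^4,\dots$ covers $q=8,16,\dots$, and hence every $q\geq2$.
\end{proof}

\end{document}
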